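\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lm}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Geodesic completeness for landmark space beyond radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habermann, Preston and Sommer decided geodesic completeness of landmark space for cometric kernels that are scalar and radial. We decide it for every translation invariant matrix-valued kernel. The criterion is the divergence of one integral, whose integrand is the least cost of moving two landmarks at a given distance straight towards each other. The same integral determines the distance to a near-collision up to constants. No rotation invariance, monotonicity or ellipticity is assumed, and the criterion is strictly weaker than Osgood's condition. We further prove that a version of the criterion holds for scalar kernels without any invariance, under a mild non-degeneracy condition, and that it fails for matrix-valued kernels without any invariance.
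\end{abstract}

\section{Introduction}

In the large deformation approach to shape analysis, see~\cite{Younes}, a Hilbert space of vector fields assigns a cost to each infinitesimal deformation of $\R^d$. The cheapest way of moving finitely many marked points then defines a Riemannian metric on their configurations~\cite{JM,MMM}. Geodesic shooting and geodesic statistics require this metric to be complete. The underlying kernel is often a radial function times the identity matrix, but this excludes models with preferred directions, with spatially varying regularity, or with the divergence-free and curl-free fields studied in~\cite{MG}. We characterize completeness for kernels of these kinds.

Throughout, $K\colon\R^d\times\R^d\to\R^{d\times d}$ is continuous and strictly positive definite. That is, $(K(x_i,x_j))_{i,j}$ is a symmetric positive definite matrix for any finite set of distinct points. We write $V$ for the reproducing kernel Hilbert space of $K$, and equip
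\[
M_n=\{\lm=(x_1,\dots,x_n)\in\R^{nd}: x_i\neq x_j\text{ for }i\ne j\}
\]
with the Riemannian metric $g$ whose cometric is $g^{ij}(\lm)=K(x_i,x_j)$. We call $M_n$ \emph{complete} if each of its connected components is a complete metric space. If $K$ is smooth off the diagonal and $x\mapsto K(x,x)$ is smooth, then $g$ is smooth, and by the Hopf--Rinow theorem this is the same as geodesic completeness. Our proofs do not otherwise use smoothness.

\medskip

Sufficiently differentiable kernels give complete landmark spaces, as explained by Bauer, Bruveris and Michor~\cite[Section~9]{BBM}. For scalar radial kernels the exact threshold is known.

\begin{theorem}[Habermann--Preston--Sommer~\cite{HPS}]\label{thm:HPS}
Let $n\ge2$ and $K(x,y)=k(|x-y|)I$, with $k$ smooth on $(0,\infty)$. Then $M_n$ is geodesically complete if and only if
\[
\int_0^1\frac{\dd r}{\sqrt{k(0)-k(r)}}=\infty.
\]
\end{theorem}

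Habermann and Sommer~\cite{HS} build on this theorem to study stochastic completeness for scalar radial kernels. Joshi, Michor and Sommer~\cite{JMS} rule out collisions for metrics on a quotient of landmark space that come from particular matrix-valued elasticity kernels. We know of no earlier necessary and sufficient condition outside the scalar radial class. The proof of Theorem~\ref{thm:HPS} uses the symmetry twice: two landmarks shot at each other stay on a line, and the gradient of $|x_1-x_2|$ has a norm depending only on $|x_1-x_2|$. Neither property survives in general.

\medskip

For $x\neq y$ and $r>0$, define
\begin{equation}\label{eq:kappa}
\begin{aligned}
\Psi(x,y)&=K(x,x)+K(y,y)-K(x,y)-K(y,x),\\
\kappa(x,r)&=\min_{|\theta|=1}\big\langle\theta,\Psi(x,x+r\theta)^{-1}\theta\big\rangle^{1/2}.
\end{aligned}
\end{equation}
The matrix $\Psi(x,y)$ is positive definite. We call $\kappa(x,r)$ the \emph{head-on cost}. It is the least norm of a vector field under which a landmark at $x$ and a landmark at distance $r$ from $x$ have a relative velocity of unit length directed along the line joining them.

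If $K$ is translation invariant, we write $K(x,y)=K(x-y)$, $\Psi(u)=2K(0)-K(u)-K(-u)$ and $\kappa(r)=\kappa(x,r)$. By the matrix version of Bochner's theorem~\cite{Cramer},
\begin{equation}\label{eq:Bochner}
\Psi(u)=\int_{\R^d}(1-\cos\langle\xi,u\rangle)\dd\mu(\xi),
\end{equation}
where $\mu$, twice the real part of the spectral measure of $K$, is a finite measure with values in the real positive semidefinite matrices. Let $\rho(r)$ be the square root of the spectral radius of the linear map
\begin{equation}\label{eq:Phi}
\Phi_r(X)=\int_{\R^d}\frac{\langle\xi,X\xi\rangle}{1+r^2|\xi|^2}\dd\mu(\xi)
\end{equation}
on symmetric $d\times d$ matrices. For $s\in(0,1)$, let $D(s)$ be the infimum of the lengths of curves in $M_2$ along which $|x_1-x_2|$ passes from $1$ to $s$, and set
\[
H(s)=\int_s^1\kappa(r)\dd r,\qquad J(s)=\int_s^1\frac{\dd r}{r\rho(r)}.
\]
We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. The following is our main result.

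\begin{theorem}\label{thm:main}
Let $d\ge1$ and $n\ge2$, and let $K$ be translation invariant. Then
\[
M_n\text{ is complete}\quad\Longleftrightarrow\quad\int_0^1\kappa(r)\dd r=\infty\quad\Longleftrightarrow\quad\int_0^1\frac{\dd r}{r\rho(r)}=\infty.
\]
Moreover, $1+D(s)\asymp1+H(s)\asymp 1+J(s)$ for $s\in(0,1)$.
\end{theorem}

Two effects could spoil such a criterion. A spiralling approach might be cheaper than any head-on approach, and the minimizing direction in~\eqref{eq:kappa} may change with $r$, so that the landmarks have to turn. The theorem says that neither effect matters. It follows from the next two propositions, in which $K$ is translation invariant and $C$ depends only on $K$.

\begin{proposition}[Incompleteness]\label{prop:incomplete}
We have $D(s)+H(s)\le C(1+J(s))$. If $J$ is bounded, then $M_n$ is incomplete for all $n\ge2$.
\end{proposition}

\begin{proposition}[Completeness]\label{prop:complete}
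We have $J(s)\le C(1+\min\{D(s),H(s)\})$. If $J$ is unbounded, then $M_n$ is complete for all $n\geq 2$.
\end{proposition}

For both we cut $(0,1]$ into intervals on which $\rho$ doubles. Away from the ends of such an interval, the relative motion of two landmarks is comparable to a linear control system. An eigenvector of $\Phi_r$ provides both a ray along which this system contracts at a rate of order $\rho$ and a quadratic form that cannot decay much faster. Turning, and crossing the ends of the interval, cost only a negative power of $\rho$, and these errors are summable.

\begin{corollary}\label{cor:cases}
Let $n\ge2$ and let $K$ be translation invariant.
\begin{enumerate}
\item[(a)] If $K(u)=k(u)I$, then $M_n$ is complete if and only if
$\int_0^1\big(k(0)-\min_{|u|=r}k(u)\big)^{-1/2}\dd r=\infty$.
\item[(b)] If $K(u)=k^\parallel(|u|)P_u+k^\perp(|u|)(I-P_u)$, with $P_u$ the orthogonal projection onto $\R u$, then $M_n$ is complete if and only if $\int_0^1\big(k^\parallel(0)-k^\parallel(r)\big)^{-1/2}\dd r=\infty$.
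\item[(c)] In general, with $\omega(r)=\max_{|u|\le r}\|\Psi(u)\|^{1/2}$,
\[
\int_0^1\frac{\dd r}{\omega(r)}=\infty\quad\Longrightarrow\quad M_n\text{ is complete}\quad\Longrightarrow\quad\int_0^1\frac{\dd r}{\sqrt{r\,\omega(r)}}=\infty.
\]
\end{enumerate}
\end{corollary}

Part (a) contains Theorem~\ref{thm:HPS}. Part (b) covers the kernels of Micheli and Glaun\`es~\cite{MG}, and it can also be obtained by adapting the argument in~\cite{HPS}. The first condition in (c) is that of Osgood~\cite{Osgood}. Example~\ref{ex:shear} shows that it is not necessary, and that the second condition is sharp on the logarithmic scale. Example~\ref{ex:rays} gives an incomplete landmark space with a scalar kernel in which every collision along a fixed direction has infinite length.

\medskip

We next drop translation invariance. The cheapest place to shrink a pair of landmarks may then depend on the scale, and the pair has to travel between these places. We assume that every point has a neighborhood $U$ and a constant $C$ such that the following hold for all distinct $x,y\in U$.
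\begin{enumerate}
\item[(A)] For all $a,b\in\R^d$, there is $v\in V$ with $v(x)=a$, $v(y)=a+b$ and $\|v\|_V\le C(|a|+|b|/|x-y|)$.
\item[(B)] The condition number of $\Psi(x,y)$ is at most $C$.
\end{enumerate}
Condition (B) holds for every scalar kernel. Condition (A) holds whenever the $C^1$ fields in $V$ realize all $1$-jets at all points, for instance if $V$ contains the test fields or the space of a Gaussian kernel.

\begin{theorem}[Kernels without invariance]\label{thm:variable}
Let $d\ge1$ and $n\ge2$, and suppose that $K$ satisfies \textup{(A)} and \textup{(B)}. Then $M_n$ is complete if and only if $M_1$ is complete and
\begin{equation}\label{eq:BV}
\int_0^1\kappa(z(r),r)\dd r=\infty\quad\text{for every }z\colon(0,1]\to\R^d\text{ of bounded variation}.
\end{equation}
\end{theorem}

Here $M_1$ is $\R^d$ with the metric $K(x,x)^{-1}$, which is complete if $\|K(x,x)\|\le C(1+|x|^2)$. For translation invariant kernels, \eqref{eq:BV} is the criterion of Theorem~\ref{thm:main}. One would therefore like it to hold for all kernels. This is false, as is any criterion that uses head-on costs only up to constants.

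\begin{theorem}[Collision along spirals]\label{thm:spiral}
There is a kernel on $\R^2$, smooth off the diagonal, with $K(x,x)$ smooth and bounded, that satisfies \textup{(A)} and
\begin{equation}\label{eq:gausslike}
\big\langle\theta,\Psi(x,x+r\theta)^{-1}\theta\big\rangle^{1/2}\asymp\frac1r\qquad\text{for }x\in\R^2,\ |\theta|=1,\ 0<r\le1,
\end{equation}
and for which $M_n$ is geodesically incomplete for all $n\ge2$.
\end{theorem}

The Gaussian kernel also satisfies~\eqref{eq:gausslike}, and its landmark spaces are complete. For arbitrary kernels we have only the characterization through flows in Proposition~\ref{prop:flow}, and no explicit test. We also do not know whether (A) can be omitted from Theorem~\ref{thm:variable}.

\subsection{Paper outline}
Section~\ref{sec:flows} reduces the problem to two landmarks, and Section~\ref{sec:linear} collects the properties of $\Phi_r$. We prove Proposition~\ref{prop:incomplete} in Section~\ref{sec:incomplete} and Proposition~\ref{prop:complete} in Section~\ref{sec:complete}, where we also derive Corollary~\ref{cor:cases} and give the two examples. Theorems~\ref{thm:variable} and~\ref{thm:spiral} are proved in Sections~\ref{sec:variable} and~\ref{sec:spiral}. The letters $c,C$ denote positive constants that may depend on $K$ and change from line to line. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

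\section{Flows and relative motion on landmark space}\label{sec:flows}

We recall some standard consequences of the reproducing property, see~\cite{MG,Younes}. The fields in $V$ are continuous, and $|v(x)|\le\|K(x,x)\|^{1/2}\|v\|_V$. For a tangent vector $\mathbf w$ at $\lm\in M_n$, and for $w\in\R^d$ and $x\ne y$,
\begin{align}
\|\mathbf w\|_g&=\min\{\|v\|_V: v(x_i)=w_i\text{ for all }i\},\label{eq:minnorm}\\
\langle w,\Psi(x,y)^{-1}w\rangle^{1/2}&=\min\{\|v\|_V: v(y)-v(x)=w\}.\label{eq:minrel}
\end{align}
The minimizers depend continuously on the data, and the one in~\eqref{eq:minrel} is $(K(\cdot,y)-K(\cdot,x))\Psi(x,y)^{-1}w$. We also use that a manifold with a continuous Riemannian metric is complete if and only if every locally absolutely continuous curve of finite length, defined on $[0,1)$, has a limit.

The link between completeness and flows is familiar for differentiable kernels~\cite{BBM,Younes}. In general it takes the following form.

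\begin{proposition}\label{prop:flow}
Let $n\ge2$. Then $M_n$ is complete if and only if, for every $v\in L^1([0,1];V)$, all solutions of $\dot x=v_t(x)$ extend to $[0,1]$ and any two solutions that agree at one time coincide. In particular, completeness does not depend on $n\geq 2$, and it implies completeness of $M_1$.
\end{proposition}

\begin{proof}
Assume the property of solutions, and take a curve $\lm\colon[0,1)\to M_n$ of finite length, where $n\ge1$. The minimizers in~\eqref{eq:minnorm} form a field $v\in L^1([0,1];V)$, and each $x_i$ solves $\dot x=v_t(x)$. Hence the $x_i$ have pairwise distinct limits at time $1$.

Now suppose that the property fails for some $v$. By Carath\'eodory's theorem, solutions exist locally and can be continued as long as they stay bounded. After reversing time if necessary, there is thus a time $t_0$ and either a solution starting at $t_0$ that later becomes unbounded, or two solutions that are distinct at $t_0$ and later meet. Add solutions through further distinct points at time $t_0$ until there are $n$, and stop when one of them ceases to exist or two of them meet. The resulting curve in $M_n$ has speed at most $\|v_t\|_V$ by~\eqref{eq:minnorm}, and it has no limit in $M_n$.
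\end{proof}

For a translation invariant kernel, we give $\R^d\setminus\{0\}$ the Riemannian metric
\[
\|w\|_u=\langle w,\Psi(u)^{-1}w\rangle^{1/2},
\]
which is invariant under $u\mapsto-u$. By~\eqref{eq:minnorm} and~\eqref{eq:minrel}, the map $(x_1,x_2)\mapsto x_2-x_1$ does not increase lengths. Conversely, a curve $u$ lifts to a curve $(x,x+u)$ in $M_2$ of the same length by integrating $\dot x=(K(-u)-K(0))\Psi(u)^{-1}\dot u$. So $D(s)$ is the distance between the spheres $|u|=1$ and $|u|=s$, and $\kappa(r)=\min_{|\theta|=1}\|\theta\|_{r\theta}$. In the next three sections, $K$ is translation invariant and lengths refer to this metric unless they are called Euclidean.

\section{Linearization at a given scale}\label{sec:linear}

Diagonalizing the density of $\mu$ with respect to its trace, we obtain a finite positive measure $m$ on pairs $(\xi,a)\in\R^d\times S^{d-1}$ such that $\int f(\xi)\dd\mu=\int f(\xi)\,aa^\top\dd m$ for bounded $f$.

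\begin{lemma}\label{lem:background}
For each $R>0$ there is $c_R>0$ such that
\begin{equation}\label{eq:background}
\Psi(u)\ge c_R|u|^2I\qquad\text{for }|u|\le R.
\end{equation}
Moreover, $\Phi_r(X)\ge c\,(\tr X)I$ for all $X\ge0$ and $r\in(0,1]$.
\end{lemma}

\begin{proof}
For unit vectors $\theta,p$ we have $\langle p,\Psi(\theta)p\rangle>0$. By~\eqref{eq:Bochner}, the integral $\int_{|\xi|\le N}\langle\xi,\theta\rangle^2\langle a,p\rangle^2\dd m$ is therefore positive for large $N$. It is continuous in $(\theta,p)$ and non-decreasing in $N$, so by compactness it is bounded below uniformly for one fixed $N$. This gives the second claim for $X=\theta\theta^\top$, and hence for all $X\geq0$. Since $1-\cos t\ge t^2/3$ for $|t|\le1$, it also gives~\eqref{eq:background} for $|u|\le1/N$. For the remaining $u$, we use continuity and positivity of $\Psi$.
\end{proof}

Multiplying $K$ by a constant rescales $D$, $H$ and $J$ by a common factor. We may thus assume that $\Phi_r(X)\ge(\tr X)I$ for $X\ge0$ and $r\le1$. Define $\ell(r)>0$ by
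\[
\ell(r)^2=\tr\Phi_r(I)=\int\frac{|\xi|^2}{1+r^2|\xi|^2}\dd m,
\]
and note that $r\ell(r)$ is bounded by a constant $C_0$. The next lemma is the Perron--Frobenius argument for positive maps, compare~\cite{EH}. The use of such maps to find quadratic Lyapunov functions is known from work on the joint spectral radius~\cite{BN,Pascoe}.

\begin{lemma}\label{lem:perron}
For $r\in(0,1]$, there is a symmetric matrix $X_r$ with
\[
\Phi_r(X_r)=\rho(r)^2X_r\quad\text{and}\quad\rho(r)^{-2}I\le X_r\le I.
\]
The function $\rho$ is continuous and non-increasing, and $1\le\rho(r)\le\ell(r)\le\rho(r)^2$.
\end{lemma}

\begin{proof}
Apply Brouwer's theorem to $X\mapsto\Phi_r(X)/\tr\Phi_r(X)$ on the positive semidefinite matrices of trace one. We get such a matrix $X$ with $\lambda X=\Phi_r(X)\ge I$, so that $\lambda^{-1}I\le X\le I$. Every symmetric matrix lies between two multiples of $X$, and $\Phi_r$ preserves order. Hence $\lambda$ is the spectral radius of $\Phi_r$. From $\lambda=\tr\Phi_r(X)$ we obtain $\ell(r)^2/\lambda\le\lambda\le\ell(r)^2$. For $r'\le r$, we have $\Phi_{r'}^j(X)\ge\Phi_r^j(X)=\lambda^jX$ for all $j$, so $\rho(r')\ge\rho(r)$. Finally, $\Phi_r$ and hence its spectral radius are continuous in $r$.
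\end{proof}

Fix $s\in(0,1)$ and put $r_0=1$. As long as $r_k>s$, set $\rho_k=\rho(r_k)$ and let $r_{k+1}$ be the smallest $r\in[s,r_k]$ with $\rho(r)\le2\rho_k$. Either $r_{k+1}=s$ or $\rho(r_{k+1})=2\rho_k$, so the recursion terminates, and
\begin{equation}\label{eq:subdivision}
\rho_k\ge2^k,\qquad J(s)\le\sum_k\frac{\log(r_k/r_{k+1})}{\rho_k}\le2J(s).
\end{equation}
If $\rho$ is unbounded, the recursion also makes sense for $s=0$. It then produces an infinite sequence $r_k\downarrow0$ satisfying~\eqref{eq:subdivision}.

\section{Geodesically incomplete landmark space}\label{sec:incomplete}

We construct short curves from two pieces. The first is a crude bound for moving within a shell $S_r=\{u: r/2\le|u|\le r\}$. The idea is to travel far outwards in a fast direction, move sideways where this is cheap, and return. Put $\sigma=2/(5(d+1))$.

\begin{lemma}\label{lem:shell}
Let $r\in(0,1]$. Any $u\in S_r$ can be joined to one of $\pm u'$, for any $u'\in S_r$, by a curve of length at most $C\rho(r)^{-\sigma}$. Moreover,
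\[
\int_{r/2}^r\kappa(t)\dd t\le C\rho(r)^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(r)$, $\delta=\ell^{-2/(d+1)}$ and $\Lambda=\delta^{-1/5}=\ell^\sigma$. Then $\Lambda\ge\rho(r)^\sigma\ge1$ and $\Lambda r\le C_0$. All points below satisfy $r/8\le|u|\le C_0+3$, where~\eqref{eq:background} gives
\begin{equation}\label{eq:cheap}
\|w\|_u\le C|w|/|u|.
\end{equation}

\emph{Step 1: a fast direction.} The unit sphere is covered by $C\delta^{1-d}$ caps of radius $\delta$. Hence there is a unit vector $e$ for which the measure
\[
\mathbf 1_{\{|a-e|\le\delta\}}\,\frac{|\xi|^2}{1+r^2|\xi|^2}\,m
\]
has mass at least $c\delta^{d-1}\ell^2=c\delta^{-2}$. Let $\nu$ be its normalization to a probability measure, and set
\[
F(u)=\int\frac{1-\cos\langle\xi,u\rangle}{\min\{1,r^2|\xi|^2\}}\dd\nu.
\]
We have $m\ge c\delta^{-2}r^2\min\{1,r^2|\xi|^2\}^{-1}\nu$, and $aa^\top\ge\frac12ee^\top-\delta^2I$ whenever $|a-e|\le\delta$. Therefore
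\[
\Psi(u)\ge c\,r^2F(u)\big(\tfrac12\delta^{-2}ee^\top-I\big).
\]
As $\Psi(u)\ge0$, this remains true with $\min\{F(u),1\}$ in place of $F(u)$. Adding a multiple of the inequality $\Psi(u)\ge cr^2I$, we obtain $\Psi(u)\ge c\delta^{-2}r^2\min\{F(u),1\}\,ee^\top$. Thus $\|e\|_u\le C\delta r^{-1}\min\{F(u),1\}^{-1/2}$. Taking the geometric mean with the bound $\|e\|_u\le C/r$ from~\eqref{eq:cheap} yields
\begin{equation}\label{eq:fast}
\|e\|_u\le C\delta^{1/2}r^{-1}\big(1+F(u)^{-1/4}\big).
\end{equation}

\emph{Step 2: averaging.} Let $\eps=1/(8\Lambda)$, and let $y$ be uniformly distributed in the ball $|y|\le\eps r$. For $\xi\neq0$, the variable $\langle\xi,u+y\rangle$ has density at most $C/(\eps r|\xi|)$ on an interval of length $2\eps r|\xi|$. The integral of $(1-\cos t)^{-1/4}$ over an interval of length $b$ is at most $C\max\{b,b^{1/2}\}$. By Jensen's inequality,
\[
\mathbb E\,F(u+y)^{-1/4}\le\int\mathbb E\left(\frac{\min\{1,r^2|\xi|^2\}}{1-\cos\langle\xi,u+y\rangle}\right)^{1/4}\dd\nu
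\le C\int\frac{\min\{1,r|\xi|\}^{1/2}}{\min\{1,\eps r|\xi|\}^{1/2}}\dd\nu\le C\eps^{-1/2}.
\]
Together with~\eqref{eq:fast}, this shows that
\begin{equation}\label{eq:mean}
\mathbb E\,\|e\|_{u+y}\le C\Lambda^{-2}r^{-1}\qquad\text{for }r/4\le|u|\le C_0+2.
\end{equation}

\emph{Step 3: turning.} Let $u\in S_r$ with $\langle u,e\rangle\ge0$. The segment from $u$ to $u+\Lambda re$ stays at Euclidean distance at least $r/2$ from the origin. By~\eqref{eq:mean}, one of its translates by a vector $y$ with $|y|\le\eps r$ has length at most $C/\Lambda$. Joining the ends of the translate to the ends of the segment costs $C\eps$, by~\eqref{eq:cheap}. The segment from $u+\Lambda re$ to $\Lambda re$ stays at Euclidean distance at least $\Lambda r$ from the origin, so it too has length at most $C/\Lambda$. By symmetry, every point of $S_r$ is thus within distance $C/\Lambda$ of one of $\pm\Lambda re$. This proves the first claim.

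\emph{Step 4: head-on cost.} By~\eqref{eq:mean}, we can choose $|y|\le\eps r$ such that $u(t)=te+y$ satisfies $\int_{r/4}^{2r}\|e\|_{u(t)}\dd t\le C\Lambda^{-2}$. For $t\in[r/4,2r]$, the direction of $u(t)$ is within $1/\Lambda$ of $e$. By~\eqref{eq:cheap}, we get $\kappa(|u(t)|)\le\|e\|_{u(t)}+C/(\Lambda r)$. The function $|u(t)|$ is $1$-Lipschitz and passes from below $r/2$ to above $r$. Consequently $\int_{r/2}^r\kappa(t)\dd t\le\int_{r/4}^{2r}\kappa(|u(t)|)\dd t\le C/\Lambda$.
\end{proof}

The second piece is a ray along which the optimal rate is attained up to a constant.

\begin{lemma}\label{lem:ray}
Let $0<\alpha<\beta\le1$ and $\rho=\rho(\beta)$, and suppose that $\rho(\alpha)\le2\rho$. There is a unit vector $\theta$ such that
\[
\|\theta\|_{r\theta}\le\frac{C}{r\rho}\qquad\text{whenever }\alpha\le r\le\beta/\rho^2.
\]
\end{lemma}

\begin{proof}
Let $X=X_\beta$ and $z=X^{1/2}Z$, with $Z$ uniformly distributed on $S^{d-1}$. Then $zz^\top\le X$, and so $\Phi_\beta(zz^\top)\le\rho^2X$. For $Y\ge0$, the Cauchy--Binet formula gives
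\[
\det\Phi_\beta(Y)=\frac1{d!}\int\det(a_1,\dots,a_d)^2\prod_{i=1}^d\frac{\langle\xi_i,Y\xi_i\rangle}{1+\beta^2|\xi_i|^2}\dd m^{\otimes d}.
\]
For non-zero $\xi_1,\dots,\xi_d$, Jensen's inequality and the rotation invariance of $Z$ imply
\[
\mathbb E\prod_i\langle\xi_i,z\rangle^2\ge\exp\Big(\sum_i\mathbb E\log\langle X^{1/2}\xi_i,Z\rangle^2\Big)=c_d\prod_i\langle\xi_i,X\xi_i\rangle,
\]
where $c_d=\exp(d\,\mathbb E\log Z_1^2)>0$. So for some value of $z$, we have $\det\Phi_\beta(zz^\top)\ge c_d\det(\rho^2X)$. The matrix $\rho^{-2}X^{-1/2}\Phi_\beta(zz^\top)X^{-1/2}$ then has eigenvalues in $[0,1]$ whose product is at least $c_d$, so each of them is at least $c_d$. Hence $\Phi_\beta(zz^\top)\ge c_d\rho^2X\ge c_d\rho^2zz^\top$, and $\theta=z/|z|$ satisfies
\begin{equation}\label{eq:eigenray}
\Phi_\beta(\theta\theta^\top)\ge c_d\rho^2\,\theta\theta^\top.
\end{equation}

Now let $u=r\theta$ with $\alpha\le r\le\beta/\rho^2$. If $|\xi|\le1/r$, then $\langle\xi,u\rangle^2\le3(1-\cos\langle\xi,u\rangle)$. If $|\xi|>1/r$, then
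\[
\frac{\langle\xi,u\rangle^2}{1+\beta^2|\xi|^2}\le\frac{r^2}{\beta^2}\le\frac{2r^4}{\beta^2}\,\frac{|\xi|^2}{1+r^2|\xi|^2}.
\]
Using $\ell(r)^2\le\rho(r)^4\le16\rho^4$ and then~\eqref{eq:background}, we find
\[
\Phi_\beta(uu^\top)\le3\Psi(u)+2r^4\beta^{-2}\ell(r)^2I\le3\Psi(u)+32r^2I\le C\Psi(u).
\]
By~\eqref{eq:eigenray}, it follows that $\Psi(r\theta)\ge c\,r^2\rho^2\,\theta\theta^\top$, which is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incomplete}]
Consider an interval $[r_{k+1},r_k]$ of the subdivision. Let $\theta$ be given by Lemma~\ref{lem:ray}, and put $r'=\max\{r_{k+1},r_k/\rho_k^2\}$. From any point with $|u|=r_k$, we reach one of $\pm r'\theta$ by at most $1+2\log_2\rho_k$ applications of Lemma~\ref{lem:shell}. We then follow the ray down to the sphere $|u|=r_{k+1}$. The length of this curve is at most
\[
C\,\frac{\log(r_k/r_{k+1})}{\rho_k}+C\,\frac{1+\log\rho_k}{\rho_k^\sigma}.
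\]
The same two lemmas give the same bound for $\int_{r_{k+1}}^{r_k}\kappa(r)\dd r$. We concatenate the curves and sum over $k$. By~\eqref{eq:subdivision}, we obtain $D(s)+H(s)\le C(1+J(s))$.

If $J$ is bounded, then $\rho$ is unbounded and the construction applies with $s=0$. It yields a curve of finite length that meets all the spheres $|u|=r_k$, with $r_k\downarrow0$. Its lift to $M_2$ has finite length and no limit. By Proposition~\ref{prop:flow}, $M_n$ is incomplete for all $n\ge2$.
\end{proof}

\section{Geodesically complete landmark space}\label{sec:complete}

As in~\cite{HPS}, we bound lengths from below by estimating the differential of a norm of the relative position. Here the norm has to change with the scale.

\begin{lemma}\label{lem:lower}
Let $0<\alpha<\beta\le1$ and $\rho=\rho(\alpha)$. Both the distance between the spheres $|u|=\alpha$ and $|u|=\beta$ and the integral $\int_\alpha^\beta\kappa(r)\dd r$ are at least
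\[
\frac{\log(\beta/\alpha)-\log(2\rho)}{\sqrt2\,\rho}.
\]
\end{lemma}

\begin{proof}
Let $X=X_\alpha$ and $q(u)=\langle u,X^{-1}u\rangle^{1/2}$. Then $|u|\le q(u)\le\rho|u|$, $uu^\top\le q(u)^2X$ and $I\le\rho^2X$. For real $t$ and $b$,
\[
1-\cos t\le2\min\{t^2,1\}\le2\,\frac{t^2+b^2}{1+b^2}.
\]
Taking $t=\langle\xi,u\rangle$ and $b=\alpha|\xi|$, we obtain
\begin{equation}\label{eq:upper}
\Psi(u)\le2\Phi_\alpha(uu^\top+\alpha^2I)\le2\rho^2\big(q(u)^2+\alpha^2\rho^2\big)X,
\end{equation}
and hence
\begin{equation}\label{eq:speed}
\|w\|_u\ge\frac{q(w)}{\sqrt2\,\rho\,\sqrt{q(u)^2+\alpha^2\rho^2}}.
\end{equation}
Thus $f(u)=\frac12\log(q(u)^2+\alpha^2\rho^2)$ satisfies $|\mathrm df_u(w)|\le\sqrt2\rho\|w\|_u$. We have $f\ge\log\beta$ on the larger sphere and $f\le\log(\sqrt2\alpha\rho)$ on the smaller one, which proves the first claim. As $q(\theta)\ge1$ for unit vectors, \eqref{eq:speed} also gives $\kappa(r)\ge1/(\sqrt2\rho(r+\alpha\rho))$. Integration proves the second claim.
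\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
A curve from $|u|=1$ to $|u|=s$ contains non-overlapping arcs that join $|u|=r_k$ to $|u|=r_{k+1}$. Since $\rho_k\le\rho(r_{k+1})\le2\rho_k$, Lemma~\ref{lem:lower} and~\eqref{eq:subdivision} give
\[
\min\{D(s),H(s)\}\ge\sum_k\left(\frac{\log(r_k/r_{k+1})}{2\sqrt2\,\rho_k}-\frac{\log(4\rho_k)}{\rho_k}\right)\ge\frac{J(s)}{2\sqrt2}-C.
\]
If $J$ is unbounded, then $D(s)\to\infty$ as $s\downarrow0$. Along a curve of finite length in $M_2$, both landmarks have finite Euclidean length, because $K(x,x)$ is constant. Their limits are distinct, since otherwise $D$ would be bounded. So $M_2$ is complete, and so is $M_n$ by Proposition~\ref{prop:flow}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
In (a), we have $\Psi(u)=2(k(0)-k(u))I$. In (b), $\theta$ is an eigenvector of $\Psi(r\theta)$ with eigenvalue $2(k^\parallel(0)-k^\parallel(r))$. Both parts thus follow from the definition of $\kappa$. The first implication in (c) holds because $\kappa\ge1/\omega$. The first inequality in~\eqref{eq:upper}, with $\alpha=r$, gives $\omega(r)\le2r\ell(r)\le2r\rho(r)^2$. Hence $\sqrt{r\omega(r)}\le\sqrt2\,r\rho(r)$, which yields the second implication.
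\end{proof}

The kernels in the following examples are smooth off the diagonal, so they define smooth metrics.

\begin{example}[Completeness beyond Osgood's condition]\label{ex:shear}
Let $d=2$ and $\gamma>0$, and consider
\[
K(u)=e^{-|u|^2}I+\sum_{j\ge1}j^{\gamma-1}4^{-j}\exp\big(-2^ju_1^2-4^ju_2^2\big)\,e_1e_1^\top.
\]
Since $1-e^{-t}\asymp\min\{1,t\}$, the matrix $\Psi(u)$ is diagonal with entries comparable to $|u|^2+u_2^2\log^\gamma(1/|u_2|)$ and $|u|^2$ for small $u$. Therefore
\[
r^2\|\theta\|_{r\theta}^2\asymp\frac{\theta_1^2}{1+\theta_2^2\log^\gamma(1/(r|\theta_2|))}+\theta_2^2.
\]
Put $L=\log(1/r)$. At $|\theta_2|=L^{-\gamma/4}$, both terms are comparable to $L^{-\gamma/2}$. The second term grows when $|\theta_2|$ increases, and the first grows when $|\theta_2|$ decreases. So $\kappa(r)\asymp r^{-1}L^{-\gamma/4}$, and $M_n$ is complete exactly when $\gamma\le4$.

On the other hand, both $\omega(r)$ and $\max_{|\theta|=1}\langle\theta,\Psi(r\theta)\theta\rangle^{1/2}$ are comparable to $rL^{\gamma/2}$. Osgood's condition, or a bound on the gradient of $|x_1-x_2|$, thus gives completeness only for $\gamma\le2$. The necessary condition in Corollary~\ref{cor:cases}(c) holds exactly when $\gamma\le4$.
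\end{example}

\begin{example}[Incompleteness without head-on collisions]\label{ex:rays}
Let $d=2$. For $j\ge2$, put $a_j=1/(j\log^2j)$, and define $\lambda_2=1$ and $\lambda_{j+1}=\lambda_j\exp(a_j\,j!)$. For $2^p\le j<2^{p+1}$, let $\nu_j$ be the unit vector at angle $\pi j2^{-p}$. Take $K=kI$ with
\[
k(u)=\sum_{j\ge2}\Big(\frac{j!}{\lambda_j}\Big)^2\exp\Big(-\lambda_j^2\big(\langle\nu_j,u\rangle^2+j^{-2}|u|^2\big)\Big).
\]
For $1/\lambda_{j+1}\le r\le1/\lambda_j$, the $j$th term gives $k(0)-k(r\nu_j)\ge c(j!\,r)^2$. Hence $\int_0^1\kappa(r)\dd r\le C\sum_ja_j<\infty$, and $M_n$ is incomplete.

Now fix a unit vector $\theta$, and let $(j+1)!/\lambda_{j+1}\le r\le1/\lambda_j$ with $j$ large. The terms of index below $j$ contribute at most $C(j!\,r/j)^2$ to $k(0)-k(r\theta)$, and those of index above $j$ contribute at most $Cr^2$. So
\[
\sqrt{k(0)-k(r\theta)}\le Cj!\,r\big(|\langle\nu_j,\theta\rangle|+1/j\big).
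\]
This range of $r$ has logarithmic length at least $a_j\,j!/2$. The corresponding piece of the ray in direction $\theta$ therefore has length at least $c\,a_j/(|\langle\nu_j,\theta\rangle|+1/j)$. The angles are equally spaced for $2^p\le j<2^{p+1}$, so the sum over these $j$ is at least $c\,p^{-2}\sum_{i\le2^p}1/i\ge c/p$. Thus every ray into the origin has infinite length. In particular, the minimum over directions in Theorem~\ref{thm:main} cannot be taken outside the integral.
\end{example}

\section{Landmark space without translation invariance}\label{sec:variable}

We first justify the sufficient condition for (A) given in the introduction. Choose a space $W\subset V$ of $C^1$ fields on which taking the $1$-jet at $x_0$ is an isomorphism onto $\R^d\times\R^{d\times d}$. For $x,y$ near $x_0$, the map
\[
v\mapsto\Big(v(x),\int_0^1Dv(x+t(y-x))\dd t\Big)
\]
on $W$ is a small perturbation of this isomorphism, so it has a uniformly bounded inverse. The preimage of $(a,\,b(y-x)^\top/|y-x|^2)$ is a field as required in (A).

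For the rest of this section, assume (A) and (B). Set
\[
\phi(x,y)=\|\Psi(x,y)\|^{1/2}=\sup_{\|v\|_V\le1}|v(y)-v(x)|,\qquad\omega(x,r)=\max_{|y-x|\le r}\phi(x,y).
\]
Then $\phi$ is a continuous metric on $\R^d$, and $\kappa\ge1/\omega$. We work in a small ball $U$ on which (A) and (B) hold, and let constants depend on $U$. We write $[x,u]$ for the configuration $(x,x+u)$. For configurations in $U$,
\begin{equation}\label{eq:model}
\phi(x,x+u)\ge c|u|\qquad\text{and}\qquad\Big\|\frac{\mathrm d}{\mathrm dt}[x,u]\Big\|_g\le C\left(|\dot x|+\frac{|\dot u|}{\phi(x,x+u)}\right).
\end{equation}
The first bound is (A) with $a=0$. For the second, (B) and~\eqref{eq:minrel} give a field $v$ of norm at most $C|\dot u|/\phi(x,x+u)$ that produces the relative velocity $\dot u$. We add the field provided by (A) for $a=\dot x-v(x)$ and $b=0$.

Exchanging the two landmarks is an isometry without fixed points, and we let $\dist$ denote the distance in the quotient of $M_2$ by this isometry. The quotient is complete if and only if $M_2$ is. It identifies $[x,u]$ with $[x+u,-u]$, so by~\eqref{eq:model},
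\begin{equation}\label{eq:moves}
\dist([x,u],[x',u])\le C|x-x'|\qquad\text{and}\qquad\dist([x,u],[x,-u])\le C|u|.
\end{equation}
In the next two lemmas, we assume that the ball of radius $10r$ about $x$ lies in $U$, except that $5r$ suffices in the first. They take the place of Lemmas~\ref{lem:shell} and~\ref{lem:ray}.

\begin{lemma}\label{lem:shell2}
If $\omega(x,r)\ge Lr$ with $L\ge1$, then $\dist([x,u],[x,u'])\le C(L^{-1/3}+r)$ for all $u,u'\in S_r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:moves}, we may assume that $\langle u,u'\rangle\ge0$. Then $u_t=(1-t)u+tu'$ satisfies $|u_t|\ge r/3$ for $t\in[0,1]$. Let $N=\lceil6L^{1/3}\rceil$. Cut the segment from $x$ to a point realizing $\omega(x,r)$ into $N$ equal pieces. One piece has end points $p,p'$ with $|p-p'|\le r/N$ and $\phi(p,p')\ge Lr/N$. On this piece, $f=\phi(p,\cdot)$ takes every value in $[0,Lr/N]$.

For any real $b$, the mean of $|b-\tau|^{-1/2}$ over $\tau\in[0,Lr/N]$ is at most $C(Lr/N)^{-1/2}$. By Fubini's theorem, there is thus a point $y$ on the piece with
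\[
\int_0^1|f(p+u_t)-f(y)|^{-1/2}\dd t\le C(Lr/N)^{-1/2}.
\]
Keep the first landmark at $y$ and move the second along $p+u_t$. Their Euclidean distance is at least $r/6$, so $\phi(y,p+u_t)$ is bounded below by both $cr$ and $|f(p+u_t)-f(y)|$, and hence by the geometric mean of the two. By~\eqref{eq:model}, this curve has length at most $C(N/L)^{1/2}\le CL^{-1/3}$. Its end points are $[y,u+p-y]$ and $[y,u'+p-y]$. By~\eqref{eq:model} again, they lie within $C(1/N+r)$ of $[x,u]$ and $[x,u']$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\omega(x,r)\ge Lr$ with $L\ge2$, let $|u|=r$ and let $0<s\le r$. There is $u'$ with $|u'|=s$ and
\[
\dist([x,u],[x,u'])\le C\big(L^{-1}\log(r/s)+L^{-1/3}+r\big).
\]
\end{lemma}

\begin{proof}
We use the idea of Riesz's rising sun lemma. Choose a unit vector $\theta$ and $r'\le r$ with $\phi(x,x+r'\theta)\ge Lr$, and let $f(t)=\phi(x+t\theta,x+r'\theta)$. Let $t_*$ maximize $f(t)+Lt/2$ on $[0,r']$. Put $y=x+t_*\theta$ and $t_0=r'-t_*$. Comparison with $t=0$ gives $\phi(y,y+t_0\theta)=f(t_*)\ge Lr/2$, so $t_0>0$. Comparison with $t_*+t$ gives
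\begin{equation}\label{eq:sun}
\phi(y,y+t\theta)\ge f(t_*)-f(t_*+t)\ge Lt/2\qquad\text{for }0\le t\le t_0.
\end{equation}
Move to $[y,u]$, and let $s'=\max\{s,t_0\}$. For each $i\ge0$ with $2^{-i}r\ge s'$, we have $\omega(y,2^{-i}r)\ge Lr/2$, so Lemma~\ref{lem:shell2} applies at $y$ and radius $2^{-i}r$, with $2^{i-1}L$ in place of $L$. Summing over $i$, we reach $[y,s'\theta]$ at a cost of at most $C(L^{-1/3}+r)$. If $s<s'$, we continue along the ray to $[y,s\theta]$, which costs at most $CL^{-1}\log(r/s)$ by~\eqref{eq:model} and~\eqref{eq:sun}. Finally, we move to $[x,s\theta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
By Proposition~\ref{prop:flow}, we may assume that $n=2$ and that $M_1$ is complete.

Suppose first that $M_2$ is incomplete, and take a curve $[x(t),u(t)]$ of finite length without a limit. Since $M_1$ is complete, both landmarks converge in $\R^d$ and have finite Euclidean length. Their limits agree, and after discarding an initial arc, the curve lies in a ball $U$ as above. For $0<r\le|u(0)|$, let $t(r)$ be the first time at which $|u|=r$, and put $z(r)=x(t(r))$. As $t(r)$ is monotone, $z$ has bounded variation. The speed of the curve is at least $|\dot u|/\phi(x,x+u)$, and (B) gives $\kappa(x,|u|)\le C/\phi(x,x+u)$. By the area formula for the function $|u(t)|$,
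\[
\int_0^{|u(0)|}\kappa(z(r),r)\dd r\le\int\kappa(x,|u|)\,|\dot u|\dd t<\infty.
\]
Extending $z$ by a constant, we see that~\eqref{eq:BV} fails.

Conversely, suppose that the integral in~\eqref{eq:BV} is finite for some $z$. For $j\ge0$, choose $s_j\in[2^{-j-1},2^{-j}]$ at which $\kappa(z(r),r)$ is at most its mean over this interval. Put $x_j=z(s_j)$ and $L_j=2^j\omega(x_j,2^{-j})$. Since $\kappa\ge1/\omega$,
\[
\sum_j|x_{j+1}-x_j|<\infty\qquad\text{and}\qquad\sum_j\frac1{L_j}<\infty.
\]
Take a ball $U$ about the limit of the $x_j$, and let $j_k$ be the first index with $L_{j_k}\ge2^k$. The sequence $j_k$ is non-decreasing and tends to infinity. For each large $k$ with $j_{k+1}>j_k$, apply Lemma~\ref{lem:descent} at $x_{j_k}$ with $L=2^k$, $r=2^{-j_k}$ and $s=2^{-j_{k+1}}$, and then translate the pair to $x_{j_{k+1}}$. This step costs at most
\[
C\big(2^{-k}(j_{k+1}-j_k)+2^{-k/3}+2^{-j_k}+|x_{j_{k+1}}-x_{j_k}|\big).
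\]
We have $L_j<2^{k+1}$ for $j<j_{k+1}$, so $2^{-k}(j_{k+1}-j_k)\le2\sum_{j_k\le j<j_{k+1}}1/L_j$. The costs are therefore summable. We obtain a Cauchy sequence of pairs whose Euclidean separation tends to zero, and $M_2$ is incomplete.
\end{proof}

\section{Incomplete landmark space with Gaussian head-on cost}\label{sec:spiral}

We add to the Gaussian kernel a sequence of localized spiral fields. Each of them contracts quickly, but rotates at a comparable rate, so it is of no use for a head-on approach.

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
Identify $\R^2$ with $\mathbb C$, and let $j$ range over the integers above a large threshold. Put $z_j=2^{-j}$ and $\eps_j=e^{-j^2}$. Choose smooth functions $b_j\colon[0,\infty)\to[0,2^j]$ with
\[
b_j=2^j\text{ on }[0,\eps_j^3],\qquad b_j=0\text{ on }[\eps_j^2,\infty),\qquad|r\,b_j'(r)|\le\tfrac14(1+b_j(r)).
\]
This is possible because $\log(1+b_j)$ has to change by less than $j$ while $\log r$ changes by $j^2$. Let $\eta$ be a smooth function supported in $|x|<1/4$ and equal to $1$ on $|x|\le1/8$. Define
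\[
w_j(x)=(1+\mathrm i)\,b_j(|x-z_j|)\,(x-z_j),\qquad\eta_j(x)=\eta(2^j(x-z_j)),\qquad T_j=\eps_j\eta_j\big(I-\eps_j^{-2}w_jw_j^\top\big)^{1/2},
\]
where $w_j$ is regarded as a real vector in the last formula. We have $|w_j|\le C2^j\eps_j^2$ and $|Dw_j|\le C2^j$. Hence the matrix field $T_j$ is smooth, with Lipschitz constant at most $C4^j\eps_j$. Set
\[
K(x,y)=e^{-|x-y|^2}I+\sum_j\big(w_j(x)w_j(y)^\top+T_j(x)T_j(y)\big).
\]
This kernel is continuous and strictly positive definite. The sum is locally finite away from $(0,0)$, so $K$ is smooth off the diagonal. As $\eta_j=1$ on the support of $w_j$, we have $K(x,x)=(1+\sum_j\eps_j^2\eta_j(x)^2)I$, which is smooth and bounded.

Let $V_0$ be the space of the Gaussian kernel. By Aronszajn's theorem on sums of kernels~\cite{Aronszajn}, $V$ consists of the fields
\[
v=v_0+\sum_jt_jw_j+\sum_jT_jp_j\qquad\text{with }v_0\in V_0,\ t_j\in\R,\ p_j\in\R^2,
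\]
and $\|v\|_V^2$ is the minimum of $\|v_0\|_{V_0}^2+\sum_j(t_j^2+|p_j|^2)$ over all such representations. Since $V_0\subset V$, condition (A) and the upper bound in~\eqref{eq:gausslike} hold.

\emph{The lower bound in~\eqref{eq:gausslike}.} For $x\ne y$, write $Q(v)=(v(y)-v(x))/(y-x)\in\mathbb C$. Label the two points so that $r_1=|x-z_j|\le r_2=|y-z_j|$. Then
\[
Q(w_j)=(1+\mathrm i)(b_j(r_2)+\zeta),\qquad\zeta=(x-z_j)\,\frac{b_j(r_2)-b_j(r_1)}{y-x}.
\]
If $r_1=0$, then $\zeta=0$. Otherwise, the bound on $b_j'$ gives
\[
|b_j(r_2)-b_j(r_1)|\le(1+b_j(r_2))\big((r_2/r_1)^{1/4}-1\big)\le(1+b_j(r_2))\,\frac{r_2-r_1}{4r_1}.
\]
In both cases $|\zeta|\le(1+b_j(r_2))/4$. It follows that $\operatorname{Im}Q(w_j)\ge(b_j(r_2)-1)/2$, and hence
\begin{equation}\label{eq:cone}
|Q(w_j)|\le C\big(1+|\operatorname{Im}Q(w_j)|\big).
\end{equation}
Let $\|v\|_V\le1$, and take a minimal representation of $v$. The field $v_0+\sum_jT_jp_j$ has Lipschitz constant at most $C$. If $x$ and $y$ lie in the supports of two different fields $w_j$ and $w_l$, then $|x-y|\ge c(2^{-j}+2^{-l})$, and so $|Q(v)|\le C$. Otherwise, $|Q(v)-t_jQ(w_j)|\le C$ for a single $j$, with $|t_j|\le1$. By~\eqref{eq:cone}, we have $|Q(v)|\le C(1+|\operatorname{Im}Q(v)|)$ in both cases. If $y=x+r\theta$ and $v(y)-v(x)=\theta$, then $Q(v)=1/r$ is real, and by homogeneity $1/r\le C\|v\|_V$. By~\eqref{eq:minrel}, this is the lower bound.

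\emph{Incompleteness.} Start from $(z_j,z_j+u)$ with $|u|=\eps_j^3$, and follow the field $-2^{-j}w_j$, whose norm is at most $2^{-j}$. The first landmark stays fixed, and $\dot u=-(1+\mathrm i)u$. After time $3(2j+1)$, we have $|u|=\eps_{j+1}^3$. We then translate the pair until the first landmark is at $z_{j+1}$. Using fields in $V_0$, this costs at most $C2^{-j}$. Repeating these steps gives a curve of length at most $C\sum_jj2^{-j}<\infty$ along which both landmarks tend to the origin. So $M_2$ is incomplete. By Proposition~\ref{prop:flow} and the Hopf--Rinow theorem, $M_n$ is geodesically incomplete for all $n\ge2$.
\end{proof}

\end{document}
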